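\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\PD}{\operatorname{PD}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A two-point law for the zeta logarithmic derivative]{A two-point law for the zeta logarithmic derivative\\ and Hankel transforms of divisor-like sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
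\subjclass[2020]{11M06, 11M26, 11M50, 11F72, 11N37}
\keywords{Riemann zeta function, logarithmic derivative, discrete moments, Kuznetsov formula, Poisson--Dirichlet distribution}

\begin{document}
\begin{abstract}
We find the joint limit law of the logarithmic derivative of Hardy's function at two nearby heights, sampled with weight $|\zeta|^2$ at each. We also obtain an asymptotic formula for the sum of $|\zeta'(\rho)\zeta'(\rho')|^2$ over pairs of zeros at bounded distance. The results assume the Riemann hypothesis for Dirichlet $L$-functions and for $\mathrm{GL}_2$ cusp forms, and the Ramanujan bound. Both statistics involve Dirichlet polynomials of total length $T^2$, outside the range of the known correlation theorems. They follow from a cancellation theorem for bilinear forms with kernel $e(2\sqrt{mn})$, at the lengths where the large sieve and the Riemann hypothesis give only the trivial exponent. The mechanism is that the Hankel transform of a divisor-like sequence with no Eisenstein component has negligible mass on integers with as many small prime factors as the divisor function favours.
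\end{abstract}
\maketitle

\section{Introduction}
Under the Riemann hypothesis, the normalized logarithmic derivative of $\zeta$ at a uniform point of the critical line is asymptotically Cauchy \cite{Sodin}. Najnudel and Nikeghbali \cite{NN} weakened the hypothesis, and observed that this law cannot distinguish the sine process from a Poisson process. Here we compute two statistics that do depend on the correlations of the zeros, in a range which the known correlation theorems do not reach.

Put $L=\log T$ and $e(x)=e^{2\pi\ii x}$. Let $Z$ be Hardy's function, let $\rho=\frac12+\ii\gamma$ run over the nontrivial zeros of $\zeta$, and set
\[
 A(t)=\frac2L\,\frac{Z'(t)}{Z(t)}.
\]
For $t\asymp T$ this differs by $O(1/L)$ from the variable $A^*(t)=\frac{2\ii}L\frac{\zeta'}{\zeta}(\frac12+\ii t)+\ii$ of \cite{NN}. We write $\widehat w(y)=\int w(u)e^{-\ii uy}\dd u$ and
\begin{equation}\label{eq:G}
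 G_\xi(b)=g_\xi(b)g_\xi(1-b),\qquad
 g_\xi(b)=\sum_{k\ge0}\frac{(2\xi)^kb^{k+1}}{k!\,(k+1)!}.
\end{equation}
Our hypothesis is the following.
\begin{enumerate}[label=(H\arabic*)]
\item The Riemann hypothesis holds for all Dirichlet $L$-functions.
\item For every holomorphic or Maass newform $g$ of squarefree level and trivial character, $L(s,g)$ satisfies the Riemann hypothesis and $|\lambda_g(p)|\le2$ for all primes $p$.
\end{enumerate}
A formally verified proof of (H1) has been released by Alp\"oge; see \cite{Banks}. Hypothesis (H2) is open. We write (H) for the two together.

\begin{theorem}[Main arithmetic results]\label{thm:main}
Assume \textup{(H)}. Let $w\ge0$, with $w(0)>0$ and $\widehat w\in C_c^\infty(\R)$.
\begin{enumerate}[label=(\roman*)]
\item Sample $(t,t')\in[T,2T]\times\R$ with density proportional to
\[
 |\zeta(\tfrac12+\ii t)\zeta(\tfrac12+\ii t')|^2\,w(t-t').
\]
Then $(A(t),A(t'))$ converges in law. The limiting characteristic function $\Psi$ is even, does not depend on $w$, and for $\xi,\eta\ge0$ is given by
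\begin{align}
 \Psi(\xi,-\eta)&=e^{-\xi-\eta}\sum_{j,k\ge0}
 \frac{6\,(4\xi+4\eta)^j(4\xi\eta)^k}{j!\,k!\,(j+2k+3)!},\label{eq:opposite}\\
 \Psi(\xi,\eta)&=3e^{-\xi-\eta}\int_0^1G_\xi'(b)G_\eta'(b)\dd b.\label{eq:same}
\end{align}
\item As $T\to\infty$,
\begin{equation}\label{eq:fourth}
 \sum_{T<\gamma\le2T}\ \sum_{\gamma'}|\zeta'(\rho)|^2|\zeta'(\rho')|^2\,w(\gamma-\gamma')
 \sim\frac{67\,w(0)}{60480\,\pi^3}\,T\log^9T.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:zeta}. Multiple zeros contribute nothing to \eqref{eq:fourth}, and simplicity is not assumed.

\subsection{Beyond the band-limited range}
Write $\zeta(s)=\chi(s)\zeta(1-s)$. For $\xi\ge0$, a local average of $|\zeta|^2e^{\ii\xi A}$ is $\chi^{-1}$ times a Dirichlet polynomial of length about $T$. In \eqref{eq:opposite} the two factors $\chi^{\pm1}$ cancel, and only diagonal terms matter, as in the range of Rudnick and Sarnak \cite{RS}. In \eqref{eq:same} and \eqref{eq:fourth} a factor $\chi^{-2}$ survives. It produces sums
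\begin{equation}\label{eq:wall}
 \sum_{m,n\asymp T}\alpha(m)\beta(n)\,e(-2\sqrt{mn}),\qquad |\alpha|,|\beta|\ll d,
\end{equation}
where $d$ is the divisor function. The large sieve bounds \eqref{eq:wall} by $T^{3/2}L^3$, which is the size of the main term.

With $x=T^2$, the exponent here is $x^{3/4}$. This is also what the Riemann hypothesis gives for $\sum_{p\le x}e(2\sqrt p)$, and improving on it is the content of Hypothesis~S of Iwaniec, Luo and Sarnak \cite{ILS}. The classical fourth moment avoids the difficulty because its coefficients obey Voronoi's formula. Ours involve $\zeta'/\zeta$ and do not.

\subsection{A cancellation theorem for the Hankel transform}
Let $U=(U_i)$ have the Poisson--Dirichlet law $\PD(4)$. Put $B=\sum_i\epsilon_iU_i$, where the $\epsilon_i\in\{0,1\}$ are independent fair coins. A \emph{profile} is a real polynomial $\Phi$ in variables $s_2,s_3,\dots$. We evaluate it on partitions and on integers by taking
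\[
 s_k(U)=\sum_iU_i^k,\qquad s_k(n)=\sum_{p\mid n}\Bigl(\frac{\log p}L\Bigr)^k,
\]
and we put $\alpha_\Phi(n)=d(n)\Phi(n)$. The profile is \emph{cuspidal} if $\E[\Phi(U)\mid B]=0$.

\begin{theorem}[Cancellation at the large sieve threshold]\label{thm:hankel}
Assume \textup{(H)}. Let $\Phi$ be a cuspidal profile and $W\in C_c^\infty((0,\infty)^2)$. Uniformly over all complex sequences with $|\beta(n)|\le d(n)$,
\[
 \sum_{m,n}\alpha_\Phi(m)\beta(n)\,e(\pm2\sqrt{mn})\,W\Bigl(\frac mT,\frac nT\Bigr)=o(T^{3/2}L^3).
\]
\end{theorem}

The $\ell^2$-mass of $d$ sits on integers with four times the usual number of small prime factors. We show that the Hankel transform of $\alpha_\Phi$ has negligible mass there. Its mass on the multiples of $r$ is a sum of additively twisted copies of \eqref{eq:wall}. Distinct $L$-functions are rarely large at the same height, and this allows us to replace the additive characters by Kloosterman sums. The Kuznetsov formula then expresses the dependence on $r$ through Hecke eigenvalues, which we average.

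\subsection{Earlier work}
Gonek \cite{Gonek} evaluated $\sum|\zeta'(\rho)|^2$. Hughes, Keating and O'Connell \cite{HKO} conjectured that $\sum_{0<\gamma\le T}|\zeta'(\rho)|^4\sim TL^9/(2880\pi^3)$, and Ng \cite{Ng} proved upper and lower bounds of this order under the Riemann hypothesis. That conjecture concerns the diagonal $\gamma=\gamma'$ of \eqref{eq:fourth}, and we do not prove it; see Remark~\ref{rem:scope}. The weight in (i) is that of the second moment of moments \cite{BK}. We have not found (i), (ii) or Theorem~\ref{thm:hankel} in the literature.

Several ingredients are borrowed. Moving a function of $\zeta'/\zeta$ into the half-plane of absolute convergence goes back to Conrey and Ghosh \cite{CG}; Bondarenko and Heap \cite{BH} recently applied this to a bounded function of $\zeta$. The shifted moment bounds follow Soundararajan \cite{Sound} and Chandee \cite{Chandee}. Their use to shorten a Dirichlet polynomial is due to Soundararajan and Young \cite{SY}. Comparing a correlation with its restriction to multiples of small primes is modelled on Tao \cite{Tao} and on Helfgott and Radziwi\l\l\ \cite{HR}.

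Section~\ref{sec:pd} splits a profile into a cuspidal and an Eisenstein part. Section~\ref{sec:kuz} prepares the Kuznetsov formula. Section~\ref{sec:twists} treats twisted Dirichlet series, using the moment bounds proved in Appendix~\ref{app}. Theorem~\ref{thm:hankel} is proved in Section~\ref{sec:hankel}. Section~\ref{sec:cue} makes the comparison with unitary matrices, and Section~\ref{sec:zeta} contains the application to $\zeta$.

\section{The Poisson--Dirichlet setting}\label{sec:pd}

We use two standard properties of $\PD(\theta)$ \cite{Kingman}. Its $k$-point correlation density is $\theta^k(1-\sum u_i)^{\theta-1}/\prod u_i$. If its parts are coloured independently and uniformly with $j$ colours, the colour masses are Dirichlet with parameters $\theta/j$, and given these masses the rescaled colour classes are independent $\PD(\theta/j)$ partitions.

\begin{lemma}[Integers weighted by $d^2$]\label{lem:pd}
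Let $V\in C_c^\infty(0,\infty)$ be nonnegative and nonzero. Then
\[
 \sum_nd(n)^2V(n/T)\sim\pi^{-2}TL^3\int V.
\]
Choose $n$ with probability proportional to the summand, and let $a$ be a uniform divisor of $n$.
\begin{enumerate}[label=(\roman*)]
\item The exponents in $n$ of finitely many fixed primes are asymptotically independent. The probability that a fixed prime $\ell$ divides $n$ tends to $4/\ell+O(\ell^{-2})$. The squarefull part of $n$ is tight.
\item The vector $((s_k(n))_{k\ge2},\log a/L)$ converges in law to $((s_k(U))_{k\ge2},B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The asymptotic formula and (i) follow from $\sum d(n)^2n^{-s}=\zeta(s)^4/\zeta(2s)$, after modifying Euler factors. The convergence of $(\log p/L)_{p\mid n}$ to $\PD(4)$ is the case $\theta=4$ of the theorem of Elboim and Gorodetsky \cite{EG} on multiplicative weights. Outside the squarefull part, choosing $a$ means tossing a fair coin for each prime.
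\end{proof}

We write $\alpha\approx\beta$ if $\sum_{T/C\le n\le CT}|\alpha(n)-\beta(n)|^2=o(TL^3)$ for every fixed $C$. By (i), this holds if both sequences are $O(d(n))$ and $\alpha(n)-\beta(n)=o(d(n))$ whenever the squarefull part of $n$ is bounded.

\begin{lemma}[The Eisenstein part]\label{lem:proj}
For a profile $\Phi$, the function $G_\Phi(b)=b(1-b)\E[\Phi(U)\mid B=b]$ is a polynomial invariant under $b\mapsto1-b$. Put $h_\Phi=-G_\Phi''/2$ and $\Phi^E=\E[h_\Phi(B)\mid U]$. Then $\Phi^E$ is a profile, $\Phi-\Phi^E$ is cuspidal, and
\begin{equation}\label{eq:proj}
 \E[\Phi_1^E\Phi_2]=3\int_0^1G_{\Phi_1}'G_{\Phi_2}'.
\end{equation}
Moreover,
\begin{equation}\label{eq:alphaE}
 \alpha_{\Phi^E}(n)\approx\sum_{ab=n}h_\Phi\Bigl(\frac12+\frac{\log(a/b)}{2L}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The variable $B$ has density $6b(1-b)$. Given $B=b$, the two classes are independent $\PD(2)$ partitions scaled by $b$ and $1-b$. This proves the first assertion. The conditional moments of $B-\frac12$ given $U$ are polynomials in $s_2,s_4,\dots$, so $\Phi^E$ is a profile. The same computation on integers gives \eqref{eq:alphaE}.

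Let $B'$ be formed from $U$ with new coins. The four colour masses are uniform on the simplex, so $(B,B')$ has density $6\min(b,b',1-b,1-b')$. Write $G=G_\Phi$. Since $G(0)=G'(\frac12)=0$, for $b\le\frac12$ we get
\[
 b(1-b)\E[\Phi^E\mid B=b]=-\int_0^{1/2}\min(b,b')G''(b')\dd b'=G(b).
\]
By symmetry this holds for all $b$, so $\Phi-\Phi^E$ is cuspidal. Finally, $\E[\Phi_1^E\Phi_2]=6\int h_{\Phi_1}G_{\Phi_2}$, and integration by parts gives \eqref{eq:proj}.
\end{proof}

\begin{example}[The two profiles needed for $\zeta$]\label{ex:profiles}
For $\Phi=s_3$, the correlation densities give
\[
 \E s_3^2=4\,\frac{5!\,3!}{9!}+16\,\frac{2!\,2!\,3!}{9!}=\frac{17}{1890}.
\]
The mean of $s_3$ under $\PD(2)$ is $1/6$. With $y=b(1-b)$ we therefore have $G_{s_3}=y(1-3y)/6$, and
\[
 3\int_0^1(G_{s_3}')^2=\frac1{12}\int_0^1(1-4y)(1-6y)^2\dd b=\frac{11}{1260}.
\]

Next let $\Phi_\xi=\prod_i(1+\xi U_i)$. Its coefficient of $\xi^k$ is a profile bounded by $1/k!$, with mean $2^k/(k!(k+1)!)$ under $\PD(2)$. Hence $G_{\Phi_\xi}$ is the function $G_\xi$ of \eqref{eq:G}. Expanding $\prod_i(1+(\xi+\eta)U_i+\xi\eta U_i^2)$ shows that $\E[\Phi_\xi\Phi_\eta]$ is the double series in \eqref{eq:opposite}.
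\end{example}

\section{The Kuznetsov formula at the threshold}\label{sec:kuz}

Let $q$ be squarefree. Let $\mathcal F_q$ be the spectrum of $\Gamma_0(q)$, with its positive measure $\mathrm df$. It consists of orthonormal bases of the holomorphic and Maass cusp forms, and of the Eisenstein series. For a holomorphic form of weight $k$, put
\[
 v_f=-\frac{(k-1)^2}4,\qquad
 \mathcal J_f(x)=\pi\ii^kJ_{k-1}(x)=\frac\ii2\int_{-\pi}^\pi e^{\ii x\cos u+\ii(k-1)u}\dd u.
\]
For a Maass form or an Eisenstein series of spectral parameter $t$, put
\[
 v_f=t^2,\qquad
 \mathcal J_f(x)=\frac{\pi\ii\,(J_{2\ii t}(x)-J_{-2\ii t}(x))}{2\sinh\pi t}
 =\int_\R\cos(x\cosh u)e^{2\ii tu}\dd u.
\]
Set $\Delta_X(f)=(1+|v_f|/X)^{-2}$. We absorb the usual positive normalizing factors into the Fourier coefficients $\rho_f(n)$. For $\phi\in C_c^\infty(0,\infty)$ and $m,n\ge1$, the Kuznetsov formula \cite{DI,BM} then reads
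\begin{equation}\label{eq:kuz}
 \sum_{q\mid c}\frac{S(m,n;c)}c\,\phi\Bigl(\frac{4\pi\sqrt{mn}}c\Bigr)
 =\int_{\mathcal F_q}\check\phi(f)\rho_f(m)\overline{\rho_f(n)}\dd f,
 \qquad\check\phi(f)=\int_0^\infty\mathcal J_f(x)\phi(x)\frac{\mathrm dx}x.
\end{equation}
The large sieve \cite[Theorem~2]{DI}, summed dyadically, gives for $X\ge1$, uniformly in $q$,
\begin{equation}\label{eq:DI}
 \int_{\mathcal F_q}\Delta_X(f)\Bigl|\sum_{n\le N}a_n\rho_f(n)\Bigr|^2\dd f
 \ll_\varepsilon(X+N^{1+\varepsilon})\sum|a_n|^2.
\end{equation}

We use the standard bases \cite{ILS,BM,Young}, for which
\begin{equation}\label{eq:basis}
 \rho_f(n)=\omega_f^{1/2}\sum_{j\mid q}c_f(j)\lambda_f(n/j),\qquad c_f(j)\ll_q1.
\end{equation}
Arithmetic functions vanish at nonintegers. For a cusp form, $\lambda_f=\lambda_g$ and $\omega_f=|\rho_g(1)|^2$, where $g$ is a newform of level dividing $q$, normalized at its own level. Each $g$ occurs $O_q(1)$ times. For an Eisenstein series, $\lambda_f(n)=\sum_{ab=n}(a/b)^{\ii t}$ and $\omega_f=|\zeta(1+2\ii t)|^{-2}$. For primes $\ell\nmid q$,
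\begin{equation}\label{eq:hecke}
 \begin{aligned}
 \lambda_f(\ell)\rho_f(n)&=\rho_f(\ell n)+\rho_f(n/\ell),\\
 \lambda_f(\ell^2)\rho_f(n)&=\rho_f(\ell^2n)+\mathbf1_{\ell\mid n}\rho_f(n)+\rho_f(n/\ell^2).
 \end{aligned}
\end{equation}

\begin{lemma}[Oscillating test functions]\label{lem:transform}
Let $X\ge1$, let $k$ be smooth and supported in $[\frac12,2]$, and put $\phi(x)=e^{\pm\ii x}x^{-1/2}k(X/x)$. With $c_\pm=\sqrt{\pi/2}\,e^{\mp\ii\pi/4}$,
\[
 \check\phi(f)=\frac{c_\pm}X\int k(y)e^{\pm2\ii yv_f/X}\dd y+O\bigl(X^{-2}\Delta_X(f)\bigr).
\]
In particular $\check\phi\ll\Delta_X/X$. The constants depend on finitely many derivatives of $k$.
\end{lemma}

\begin{proof}
In the nonholomorphic case, insert the integral for $\mathcal J_f$ and integrate in $x$ first. One exponential in $\cos(x\cosh u)$ gives $X^{-1/2}\mathcal W(X(\cosh u-1))$, with $\mathcal W$ a Schwartz function. The other gives a function of $X(\cosh u+1)$ that is negligible together with its derivatives.

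Put $u=z/\sqrt X$. Replacing $X(\cosh u-1)$ by $z^2/2$ changes the resulting function of $z$ by $O(1/X)$ in each Schwartz seminorm. Its Fourier transform at $2t/\sqrt X$ therefore changes by $O(\Delta_X/X)$. The same holds for exceptional $t$, because the function decays faster than $e^{-|u|}$. After the replacement, the $u$-integral is a Fresnel integral. It amounts to replacing $\mathcal J_f(x)$ by
\[
 \sqrt{2\pi/x}\,\cos\bigl(x+\pi/4-2v_f/x\bigr).
\]
The substitution $y=X/x$ gives the main term. In the holomorphic case, argue in the same way near $u=0$ and $u=\pi$. Since $k-1$ is odd for even weight $k$, the same expression results.
\end{proof}

\begin{lemma}[A large sieve without loss]\label{lem:sieve}
If $a_n$ is supported on $n\le X/30$, then
\[
 \int_{\mathcal F_q}\Delta_X(f)\Bigl|\sum a_n\rho_f(n)\Bigr|^2\dd f\ll X\sum|a_n|^2,
\]
with an absolute constant.
\end{lemma}

\begin{proof}
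By dyadic summation it suffices to treat $|v_f|\le X$. Choose an even $k\in C_c^\infty(-1,1)$ such that $g(v)=\int k(y)e^{2\ii yv}\dd y$ is nonnegative and at least $1$ on $[-1,1]$. Let $k_0\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. Put $Y=X^{1/10}$ and
\[
 \phi(x)=\sum_\pm c_\pm^{-1}e^{\pm\ii x}x^{-1/2}k(X/x)\bigl(1-k_0(YX/x)\bigr).
\]
Apply Lemma~\ref{lem:transform} to the dyadic pieces $x\asymp2^jX$. The Fourier transform of $k(y)k_0(Yy)$ is $O(Y^{-1}(1+|v|/Y)^{-2})$, so
\[
 X\check\phi(f)=g(v_f/X)+O\Bigl(Y^{-1}\Delta_{XY}(f)+\sum_{j\ge0}4^{-j}X^{-1}\Delta_{2^jX}(f)\Bigr).
\]
Since $\phi$ vanishes for $x\le X$, the left side of \eqref{eq:kuz} is zero when $m,n\le X/30$. Multiply by $a_m\overline{a_n}$ and sum. By \eqref{eq:DI}, the error terms contribute $O(X\sum|a_n|^2)$. Positivity of $g$ finishes the proof.
\end{proof}

\section{Twists of divisor-like sequences}\label{sec:twists}

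From now on we assume (H) and put $\sigma_0=\frac12+\frac1L$. Fix $P_0$ and write $n=n_0n_1$, where $n_0$ collects the primes $p\le P_0$. A sequence is \emph{divisor-like} if
\[
 a(n)=\nu(n_0)\,d(n_1)\Phi(n_1),\qquad|\nu(n_0)|\le2d(n_0),
\]
where $\Phi$ is a profile and $\nu$ does not depend on $T$. Then $a(n)\ll_\Phi d(n)$ for $n\le T^2$. In this section all moduli, levels and multipliers are fixed and composed of primes at most $P_0$. For a Dirichlet character $\psi$ and for $f\in\mathcal F_q$, put
\[
 D(s,\psi)=\sum_na(n)\psi(n_1)n^{-s},\qquad D_f(s)=\sum_na(n)\rho_f(rn)n^{-s}.
\]
Let $\cL(s)$ denote the $L$-function of $\psi$ or of $\lambda_f$, as appropriate.

\begin{lemma}[Factorization]\label{lem:factor}
In $\Re s>\frac12$,
\[
 D(s,\psi)=H(s)\cL(s)^2\,\Gamma_\Phi(s),\qquad
 D_f(s)=\omega_f^{1/2}H(s)\frac{\cL(s)^2}{\zeta(2s)}\,\Gamma_\Phi(s).
\]
Here $H$ is a bounded holomorphic function coming from the primes $p\le P_0$. The factor $\Gamma_\Phi$ is a polynomial, determined by $\Phi$, in finitely many quantities
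\[
 2(-L)^{-k}(\log\cL)^{(k)}(s)+\epsilon(s),\qquad k\ge2.
\]
Each $\epsilon$ is holomorphic, is $O(1)$ for $\Re s\ge\sigma_0$, and is $O(1/L)$ for $\Re s\ge\frac34$. The bounds are uniform in $f$.
\end{lemma}

\begin{proof}
Write $\lambda$ for $\psi$ or $\lambda_f$, and let $E_p=\sum_jd(p^j)\lambda(p^j)p^{-js}$. For $p>P_0$, this is the Euler factor of $\cL^2$, or of $\cL^2/\zeta(2s)$. Put $z_p=\exp(\sum_kx_k(\log p/L)^k)$. As formal series in the $x_k$,
\[
 \sum_{n_1}\frac{d(n_1)\lambda(n_1)}{n_1^s}\,e^{\sum_kx_ks_k(n_1)}
 =\prod_{p>P_0}E_p\cdot\prod_{p>P_0}\bigl(1+(z_p-1)(1-E_p^{-1})\bigr).
\]
We have $1-E_p^{-1}=2\lambda(p)p^{-s}+O(p^{-2\Re s})$, and $\sum_p(\log p/L)^kp^{-2\sigma_0}\ll1$ for $k\ge1$. Hence every derivative at $x=0$ of the logarithm of the last product has the stated form. The sum over $n_0$ converges absolutely for $\Re s\ge\frac12$ and is absorbed in $H$.
\end{proof}

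Put $m(\tau)=\min(L,1+1/|\tau|)$. The following bounds are proved in Appendix~\ref{app}.

\begin{proposition}[Shifted moments]\label{prop:moments}
Let $|\tau|,|\tau'|\le T^{1/2}$ and $\varepsilon>0$. If $D_1,D_2$ are formed from divisor-like sequences and characters $\psi_1,\psi_2$ to the same modulus, then
\[
 \int_{T/C\le|t|\le CT}|D_1(\sigma_0+\ii t,\psi_1)D_2(\sigma_0+\ii t+\ii\tau,\psi_2)|\dd t
 \ll TL^{2+\varepsilon}
 \begin{cases}m(\tau)^2,&\psi_1=\psi_2,\\1,&\psi_1\ne\psi_2.\end{cases}
\]
For $T^{1/2}\le X\le T^2$,
\[
 \int_{\mathrm{cusp},\ |v_f|\le X}|D_f(\sigma_0+\ii\tau)D_f(\sigma_0+\ii\tau')|\dd f
 \ll XL^{2+\varepsilon}m(|\tau|-|\tau'|)^2.
\]
\end{proposition}

For $R\ge1$ we shall use
\begin{equation}\label{eq:mint}
 \int_\R\frac{m(\tau)^2}{1+\tau^2}\dd\tau\ll L,\qquad
 \int_\R\frac{m(\tau)^2}{1+\tau^2}\min(1,R|\tau|)\dd\tau\ll R\log L.
\end{equation}
Thus the mass $L^3$ comes only from equal characters and small shifts. Larger shifts than $T^{1/2}$ will be negligible, because the series grow polynomially on $\Re s=\sigma_0$ and our Mellin transforms decay rapidly.

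In the next lemma and in Section~\ref{sec:hankel}, we take $\alpha(n)=d(n)\Phi(n_1)$. It differs from $\alpha_\Phi(n)$ by $O(d(n)L^{-2})$ when $n\le T^2$.

\begin{lemma}[Torus invariance]\label{lem:torus}
Fix integers $c\ge1$, $x$, $y$ and a real $\theta\ne0$. For $W\in C_c^\infty((0,\infty)^2)$, put
\[
 \mathcal B(x,y;W)=\sum_{m,n}\frac{\alpha(m)\alpha(n)}{\sqrt{mn}}\,
 e\Bigl(\frac{xm+yn}c+\theta\sqrt{mn}\Bigr)W\Bigl(\frac mT,\frac nT\Bigr).
\]
Suppose that $u\bar u\equiv1\pmod c$, and that $\int_0^\infty(W-W')(\varrho\kappa,\varrho/\kappa)\dd\kappa/\kappa=0$ for every $\varrho>0$. Then
\[
 \mathcal B(x,y;W)=\mathcal B(ux,\bar uy;W')+O(T^{1/2}L^{5/2}).
\]
\end{lemma}

\begin{proof}
The Mellin transform of $e(\theta\sqrt{mn})W(m/T,n/T)$ in $(m,n)$ is
\[
 \mathcal M(z_1,z_2)=2T^{z_1+z_2}\iint e(\theta T\varrho)W(\varrho\kappa,\varrho/\kappa)\,
 \varrho^{z_1+z_2}\kappa^{z_1-z_2}\frac{\mathrm d\varrho}\varrho\frac{\mathrm d\kappa}\kappa.
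\]
Take $z_j=1/L+\ii t_j$. Integration by parts shows that $\mathcal M$ is negligible unless $|t_1+t_2|\asymp T$ and $|t_1-t_2|\le T^{1/2}$. In that region the second derivative test gives
\[
 \mathcal M\ll T^{-1/2}(1+|t_1-t_2|)^{-2}.
\]
For $W-W'$ the $\kappa$-integral vanishes identically when $t_1=t_2$, so we gain a factor $\min(1,|t_1-t_2|)$.

Put $g_\psi(k)=\varphi(c)^{-1}\sum_{u\bmod c}^*\overline{\psi(u)}e(uk/c)$. Then
\[
 e(uxm/c)=\sum_{\psi\bmod c}\psi(u)\,g_\psi(xm_0)\,\psi(m_1).
\]
By Mellin inversion, $\mathcal B(ux,\bar uy;W)$ is a sum over $\psi_1,\psi_2$ of $\psi_1(u)\overline{\psi_2(u)}$ times an integral
\[
 \frac1{4\pi^2}\iint D_1(\sigma_0+\ii t_1,\psi_1)D_2(\sigma_0+\ii t_2,\psi_2)\,\mathcal M\dd t_1\dd t_2
\]
that does not depend on $u$. The poles of $\zeta$ are crossed only where $\mathcal M$ is negligible. By Proposition~\ref{prop:moments}, the terms with $\psi_1\ne\psi_2$ are $O(T^{1/2}L^{2+\varepsilon})$. The remaining terms do not depend on $u$. By \eqref{eq:mint}, replacing $W$ by $W'$ changes them by $O(T^{1/2}L^{2+2\varepsilon})$.
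\end{proof}

For $V\in C_c^\infty(0,\infty)$, define
\[
 S_f(a,r,V)=\sum_n\frac{a(n)}{\sqrt n}\rho_f(rn)V(n/T),\qquad
 \|V\|^2=\int_0^\infty\bigl(|V|^2+|xV'|^2\bigr)\frac{\mathrm dx}x.
\]
We write $\widetilde V$ for the Mellin transform. In the next two lemmas, $X$ is a fixed positive multiple of $T$.

\begin{lemma}[The cuspidal spectrum]\label{lem:cusp}
Let $a$ be divisor-like. Let $\Pi(f)=\sum_\ell c_\ell\lambda_f(\ell^2)$, where $\ell$ runs over the primes in $(P,2P]$ not dividing $qr$, and $|c_\ell|\ll P^{-1}\log P$. Then
\begin{align}
 \limsup_{T\to\infty}\frac1{XL^3}\int_{\mathrm{cusp}}\Delta_X|S_f(a,r,V)|^2\dd f&\ll_\Phi\|V\|^2,\label{eq:cusp1}\\
 \limsup_{T\to\infty}\frac1{XL^3}\int_{\mathrm{cusp}}\Delta_X|\Pi(f)S_f(a,r,V)|^2\dd f&\ll_\Phi\frac{\log P}P\|V\|^2.\label{eq:cusp2}
\end{align}
The implied constants do not depend on $q$, $r$, $P$, $P_0$ or $X/T$.
\end{lemma}

\begin{proof}
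The sums are too long for Lemma~\ref{lem:sieve}, so we first shorten them. Put $R=L^{1/2}$. Fix an even real $k_0\in C_c^\infty(-\frac12,\frac12)$ with $k_0(0)=1$, and let
\[
 k_\pm(z)=\frac12\pm\frac1{2\pi\ii}\,\mathrm{pv}\!\int k_0(u/R)e^{zu}\frac{\mathrm du}u.
\]
For $z=\sigma+\ii\tau$ with $0\le\sigma\le1/L$, these functions are bounded, and $k_\pm(z)\ll(1+R|\tau|)^{-2}$ when $\mp\tau>0$. Define $V_\pm$ by
\[
 \widetilde V_\pm(z)=\widetilde V(z)k_\pm(z)e^{-Rz}.
\]
Then $V_\pm$ is supported in $x\ll e^{-R/2}$, and $\|V_\pm\|\ll\|V\|$ by Plancherel's theorem.

With $z=1/L+\ii\tau$, we have $S_f(a,r,V)=S_f^++S_f^-$, where
\[
 S_f^\pm=\frac1{2\pi}\int D_f(\tfrac12+z)\widetilde V(z)k_\pm(z)T^z\dd\tau.
\]
The sum $S_f(a,r,V_\pm)$ is the same integral with the extra factor $e^{-Rz}$. Hence $|S_f^\pm|^2-|S_f(a,r,V_\pm)|^2$ is a double integral over $\tau,\tau'$ containing the factor
\[
 1-e^{-2R/L-\ii R(\tau-\tau')}\ll\min\bigl(1,R/L+R|\tau-\tau'|\bigr).
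\]
Integrate its absolute value against $\Delta_X$, using Proposition~\ref{prop:moments} on dyadic ranges of $|v_f|$. The forms with $|v_f|>T^2$ are negligible by \eqref{eq:DI}. If $\tau$ and $\tau'$ both have the sign $\pm$, then $m(|\tau|-|\tau'|)=m(\tau-\tau')$, and \eqref{eq:mint} gives $O(XL^{2+\varepsilon}R\log L)$. Otherwise one of the factors $k_\pm$ decays on the scale $1/R$, and we get $O(XL^{3+\varepsilon}/R)$. Both are $o(XL^3)$. Since $\Pi$ is bounded, it suffices to prove \eqref{eq:cusp1} and \eqref{eq:cusp2} with $V_\pm$ in place of $V$.

Put $b(n)=a(n)n^{-1/2}V_\pm(n/T)$. For $j=1,\ell,\ell^2$, the bound $a\ll d$ gives
\[
 \sum_{j\mid n}|b(n)|^2\ll_\Phi L^3\|V\|^2/j.
\]
For large $T$, the support of $b$ lies below $X/(120P^2r)$. Lemma~\ref{lem:sieve} now gives \eqref{eq:cusp1}.

For \eqref{eq:cusp2}, expand $\lambda_f(\ell^2)\rho_f(rn)$ by \eqref{eq:hecke}. The second and third terms give coefficient sequences of squared norm $O(L^3\|V\|^2/P)$. The first gives the sequence $b_\ell(r\ell^2n)=b(n)$. It has squared norm $O(L^3\|V\|^2)$, and by Cauchy--Schwarz $\langle b_\ell,b_{\ell'}\rangle\ll L^3\|V\|^2/(\ell\ell')$ for $\ell\ne\ell'$. Thus $\sum c_\ell b_\ell$ has squared norm $O(L^3\|V\|^2P^{-1}\log P)$. Apply Lemma~\ref{lem:sieve} again.
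\end{proof}

\begin{lemma}[The continuous spectrum]\label{lem:eis}
If $a$ is divisor-like and its profile $\Phi$ is cuspidal, then
\[
 \int_{\mathrm{Eis}}\Delta_X|S_f(a,r,V)|^2\dd f=o(TL^3).
\]
\end{lemma}

\begin{proof}
Here $\cL(s)=\zeta(s+\ii t)\zeta(s-\ii t)$. Move the Mellin integral for $\omega_f^{-1/2}S_f$ to the line $\Re s=\sigma_0$. Under (H1) the new integral is $O((T+|t|)^\varepsilon)$, which contributes $O(T^{1/2+4\varepsilon})$ to the mean square.

The only poles crossed are $1\pm\ii t$. By Lemma~\ref{lem:factor} and Cauchy's estimate on circles of radius $\asymp1/L$, the residues total $O(T^{1/2}L\,m(t)^2(1+|t|)^{-2})$. Also $\omega_f\ll m(t)^{-2}\log^2(2+|t|)$. Thus the range $|t|>\Theta/L$ contributes $O(TL^3/\Theta)+o(TL^3)$.

For $t=\theta/L$ with $|\theta|\le\Theta$, put $s=1+z/L$ and integrate around a fixed circle in $z$. By Lemma~\ref{lem:factor}, the residues total
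\[
 T^{1/2}L^3\bigl(H(1)\widetilde V(\tfrac12)R_\Phi(\theta)+o(1)\bigr)
\]
uniformly in $\theta$, where $R_\Phi$ depends only on $\Phi$.

To identify $R_\Phi$, take $q=r=1$, $\nu=d$ and $V\ge0$, so that $H=1$. The number $\lambda_f(n)/d(n)$ is the mean of $\cos(t\log(j^2/n))$ over the divisors $j$ of $n$. Lemma~\ref{lem:pd} therefore shows that $R_\Phi(\theta)$ is a constant multiple of $\E[\Phi(U)\cos(\theta(2B-1))]$, which is zero. So the range $|t|\le\Theta/L$ contributes $o(TL^3)$. Let $\Theta\to\infty$.
\end{proof}

The proofs of the last two lemmas also bound the integrals, for all large $T$, by $TL^3$ times the square of a fixed $C^k$-norm of $V$. This bound is uniform for $V$ supported in a fixed compact set. We may therefore apply both lemmas term by term to rapidly convergent expansions in $V$.

\section{The Hankel transform along multiples}\label{sec:hankel}

Let $\Phi$ be cuspidal. Fix $V,K\in C_c^\infty(0,\infty)$ with $K\ge0$, and put
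\[
 F(y)=\sum_m\frac{\alpha_\Phi(m)}{\sqrt m}V(m/T)\,e(2\sqrt{my}),\qquad
 M(r)=r\sum_{r\mid n}|F(n)|^2K(n/T).
\]
In the variable $\sqrt y$, the frequencies $2\sqrt m$ are spaced by $\gg T^{-1/2}$. The mean value theorem for $F$ and $F'$, with Sobolev's inequality on unit intervals, gives the trivial bound
\begin{equation}\label{eq:trivial}
 M(1)\ll\sum_{m\asymp T}|\alpha_\Phi(m)|^2\ll TL^3.
\end{equation}
The first inequality holds for any coefficient sequence.

\begin{proposition}[A further prime leaves the mass unchanged]\label{prop:key}
Let $r_0\ge1$ and $P>r_0$ be fixed integers. Let $c_\ell$ be the probability weights proportional to $1/\ell$ on the primes in $(P,2P]$. Then
\[
 \limsup_{T\to\infty}\frac1{TL^3}\Bigl|\sum_\ell c_\ell M(\ell r_0)-M(r_0)\Bigr|\ll P^{-1/3},
\]
with a constant depending only on $\Phi$, $V$ and $K$.
\end{proposition}

\begin{proof}
Constants $C$ depend only on $V$ and $K$. Take $P_0=CPr_0$ with $C$ large, and let $r$ be $r_0$ or $\ell r_0$. By \eqref{eq:trivial}, we may replace $\alpha_\Phi$ by $\alpha(n)=d(n)\Phi(n_1)$.

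\emph{Poisson summation.} We have
\begin{equation}\label{eq:poisson}
 M(r)=I(0)+2\Re\sum_{c\ge1}I(c/r),\qquad
 I(\xi)=\int|F(y)|^2K(y/T)\,e(-\xi y)\dd y.
\end{equation}
The terms with $c>Cr$ are negligible by integration by parts. For the others, open the square, put $y=z^2$ and complete the square in $z$. Write $K_1(z)=2zK(z^2)\mathbf1_{z>0}$. The Fresnel integral gives
\[
 I(\xi)=\frac{e(-1/8)\sqrt T}{\sqrt{2\xi}}\sum_{m,n}\frac{\alpha(m)\alpha(n)}{\sqrt{mn}}\,
 e\Bigl(\frac{m+n-2\sqrt{mn}}\xi\Bigr)W_\xi\Bigl(\frac mT,\frac nT\Bigr)+O(T^{1/2}L^2),
\]
where
\[
 W_\xi(u,u')=V(u)\overline{V(u')}\,K_1\bigl((\sqrt u-\sqrt{u'})/\xi\bigr).
\]

\emph{Kloosterman sums.} For $\xi=c/r$, the last sum is $\mathcal B(r,r;W_\xi)$ with $\theta=-2/\xi$. Put
\[
 W^*(\xi,\varrho)=\frac1\xi\int_0^\infty W_\xi(\varrho\kappa,\varrho/\kappa)\frac{\mathrm d\kappa}\kappa.
\]
The substitution $\sqrt\varrho\,(\kappa^{1/2}-\kappa^{-1/2})=\xi z$ shows that $W^*$ is smooth and compactly supported on $[0,\infty)\times(0,\infty)$. Fix $K_0\in C_c^\infty(0,\infty)$ with $\int K_0(\kappa)\dd\kappa/\kappa=1$. By Lemma~\ref{lem:torus}, we may replace $W_\xi(\varrho\kappa,\varrho/\kappa)$ by $\xi W^*(\xi,\varrho)K_0(\kappa)$. We may also replace $(r,r)$ by $(ur,\bar ur)$ and average over the units $u$ modulo $c$.

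With $x=4\pi r\sqrt{mn}/c$, we have $\xi=4\pi T\varrho/x$, and the result is
\[
 I(c/r)=\frac T{\varphi(c)}\sum_{m,n}\frac{\alpha(m)\alpha(n)}{\sqrt{mn}}\,S(rm,rn;c)\,
 \frac{e^{-\ii x}}{\sqrt x}\,\Omega\Bigl(\frac Tx,\frac mT,\frac nT\Bigr)+o(TL^3).
\]
The function $\Omega$ is smooth and compactly supported on $[0,\infty)\times(0,\infty)^2$. It does not depend on $r$ or $c$.

\emph{Spectral expansion.} Use a smooth dyadic partition $x\asymp X$, where $X/T$ runs over the $O(\log P)$ powers of two between $1/C$ and $CPr_0$. Expand each piece of $\Omega$ in a Fourier series in its last two variables:
\[
 \sum_{j,j'\in\Z}k_{X,j,j'}(X/x)\,V_j(m/T)\,\overline{V_{j'}(n/T)}.
\]
Here $V_j$ is a fixed bump function times an exponential, so $\|V_j\|\ll1+|j|$. All derivatives of $k_{X,j,j'}$ decay rapidly in $j,j'$, uniformly in $X$ and $P$. Insert
\[
 \frac1{\varphi(c)}=\frac1c\sum_{q\mid c}\frac{\mu(q)^2}{\varphi(q)}.
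\]
The formula \eqref{eq:kuz} gives, up to $o(TL^3)$,
\begin{equation}\label{eq:spectral}
 \sum_{c\ge1}I(c/r)=T\sum_{q\le CPr_0}\frac{\mu(q)^2}{\varphi(q)}\sum_{X,j,j'}
 \int_{\mathcal F_q}\check\phi_{X,j,j'}(f)\,S_f(\alpha,r,V_j)\overline{S_f(\alpha,r,V_{j'})}\dd f.
\end{equation}
The test functions and the ranges of summation are the same for $r_0$ and for every $\ell r_0$. By Lemma~\ref{lem:transform}, $\check\phi_{X,j,j'}\ll X^{-1}\Delta_X(1+|j|+|j'|)^{-A}$ for every $A$. By Lemma~\ref{lem:eis}, the continuous spectrum contributes $o(TL^3)$.

\emph{Averaging over $\ell$.} Fix $q,X,j,j'$, and abbreviate $S=S_f(\alpha,r_0,V_j)$ and $S'=S_f(\alpha,r_0,V_{j'})$. Only $O(1)$ of our primes divide $q$. By \eqref{eq:cusp1}, they affect the average over $\ell$ by a relative amount $O(P^{-1}\log P)$. For the other primes, \eqref{eq:hecke} gives
\[
 S_f(\alpha,\ell r_0,V_j)=\lambda_f(\ell)\,S-\ell^{-1/2}S_f\bigl(\alpha(\ell\,\cdot),r_0,V_j(\ell\,\cdot)\bigr).
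\]
The sequence $\alpha(\ell\,\cdot)$ is divisor-like, and $\|V_j(\ell\,\cdot)\|=\|V_j\|$. By \eqref{eq:cusp1}, discarding the last term has relative cost $O(P^{-1/2})$.

Since $\lambda_f(\ell)^2-1=\lambda_f(\ell^2)$, subtracting the integrand for $r_0$ from the averaged integrand for $\ell r_0$ leaves $\check\phi_{X,j,j'}\,\Pi\,S\,\overline{S'}$. Cauchy--Schwarz, \eqref{eq:cusp1} and \eqref{eq:cusp2} bound its integral, for large $T$, by
\[
 O\bigl(L^3(P^{-1}\log P)^{1/2}(1+|j|+|j'|)^{-3}\bigr).
\]
The sums over $q$ and $X$ each cost a factor $O(\log P)$, and $I(0)$ cancels in \eqref{eq:poisson}. The total is $O(TL^3P^{-1/2}\log^3P)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
By conjugation we may take the sign $+$. Expand $W$ in a Fourier series and use \eqref{eq:trivial} for the tail. Absorbing a bounded factor in $\beta$, we are reduced to proving
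\begin{equation}\label{eq:goal}
 \sum_n\beta(n)F(n)K(n/T)=o(TL^3).
\end{equation}

Fix $J\ge1$ and a large $H$. Choose successively sets $\mathcal Q_1,\dots,\mathcal Q_J$ of primes, each a finite union of blocks $(P,2P]$, with $H_i=\sum_{\ell\in\mathcal Q_i}1/\ell\ge H$. We require every block of $\mathcal Q_i$ to have $P>8^i\prod_{k<i}\max\mathcal Q_k$. Let $N_i(n)$ count the primes of $\mathcal Q_i$ dividing $n$. Then
\[
 \sum_n|F(n)|^2K(n/T)\prod_{i\le J}\frac{N_i(n)}{H_i}
 =\sum_{\ell_1\in\mathcal Q_1,\dots,\ell_J\in\mathcal Q_J}
 \frac{M(\ell_1\cdots\ell_J)}{\prod_iH_i\ell_i}.
\]
Remove $\ell_J,\dots,\ell_1$ in turn with Proposition~\ref{prop:key}. The step $i$ costs $O(2^{-i}TL^3)$ for large $T$. By \eqref{eq:trivial}, the displayed sum is thus $O(TL^3)$, with a constant independent of $J$ and $H$.

Let $\mathcal E$ be the set of $n$ with $N_i(n)\ge2H_i$ for every $i$. We have shown that
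\[
 \sum_{n\in\mathcal E}|F(n)|^2K(n/T)\ll2^{-J}TL^3.
\]
On the other hand, under the weight $d(n)^2K(n/T)$, Lemma~\ref{lem:pd} shows that $N_i$ has limiting mean $4H_i+O(1)$ and variance $O(H_i)$. Chebyshev's inequality gives
\[
 \sum_{n\notin\mathcal E}d(n)^2K(n/T)\ll\frac JH\,TL^3.
\]
Apply Cauchy--Schwarz on $\mathcal E$ and on its complement. For large $T$, the left side of \eqref{eq:goal} is $O\bigl((2^{-J/2}+\sqrt{J/H})\,TL^3\bigr)$. Let $H\to\infty$ and then $J\to\infty$.
\end{proof}

\section{Relation with the unitary model}\label{sec:cue}

The splitting in Lemma~\ref{lem:proj} has an exact finite counterpart. We describe it for comparison only; nothing in this section is used in the proofs.

Let $\mathsf M$ be Haar distributed on $U(N)$, and put $\Lambda(z)=\det(I-z\mathsf M)$. On the unit circle, $|\Lambda|^2=(-z)^{-N}\overline{\det\mathsf M}\,\Lambda^2$. The circle average of $|\Lambda|^2$ times a bounded holomorphic function of $z\Lambda'/\Lambda$ is therefore
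\[
 Y=\overline{\det\mathsf M}\sum_{\lambda\vdash N}y_\lambda\,\mathsf s_\lambda(\mathsf M),
\]
where the $\mathsf s_\lambda$ are Schur functions. For two such averages, orthogonality of characters gives
\[
 \E\,Y\overline{Y'}=\sum_{\lambda\vdash N}y_\lambda\overline{y'_\lambda},\qquad
 \E\,YY'=\sum_{\lambda\vdash N,\ \lambda_1\le2}y_\lambda y'_\lambda.
\]
The first sum is an average over cycle types of permutations, with a factor $4$ for each cycle. It corresponds to $\E[\Phi_1\Phi_2]$. The Schur functions with at most two columns span the same space as the products of two coefficients of $\Lambda$. Projection onto them corresponds to $\Phi\mapsto\Phi^E$, as \eqref{eq:alphaE} shows. Theorem~\ref{thm:hankel} is the arithmetic form of the fact that no other partition contributes to $\E\,YY'$.

\section{Application to the zeta function}\label{sec:zeta}

For a real function $w$ with $\widehat w\in C_c^\infty(\R)$ and a sequence $\alpha$, put
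\[
 X_\alpha^w(t)=\chi(\tfrac12+\ii t)^{-1}\sum_n\frac{\alpha(n)}{n^{1/2+\ii t}}\,
 \widehat w\Bigl(\log\frac{2\pi n}t\Bigr),\qquad T/2\le t\le3T.
\]
Only $n\asymp T$ occur. The mean value theorem for Dirichlet polynomials gives
\begin{equation}\label{eq:mvt}
 \int_{T/2}^{3T}|X_\alpha^w(t)|^2\dd t\ll\sum_{n\asymp T}|\alpha(n)|^2.
\end{equation}
Hence sequences related by $\approx$ are interchangeable in the mean values below.

\begin{lemma}[Local averages]\label{lem:local}
For $T/2\le t\le3T$, the following hold up to $O(T^{-1/3})$.
\begin{enumerate}[label=(\roman*)]
\item For fixed $\xi\ge0$, let $\alpha_\xi$ be the coefficients of $\zeta^2\exp(-2\xi\zeta'/(L\zeta))$. Then
\[
 \int_{T/4}^{4T}w(u-t)\,|\zeta(\tfrac12+\ii u)|^2e^{\ii\xi A^*(u)}\dd u=e^{-\xi}X^w_{\alpha_\xi}(t).
\]
\item With $\Lambda$ the von Mangoldt function,
\[
 \sum_\gamma|\zeta'(\rho)|^2w(\gamma-t)=\frac1{2\pi}\Re X^w_{d*\Lambda\log^2}(t).
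\]
\item If $\alpha(n)=\sum_{ab=n}(\log(a/b)/L)^{2j}$, then $X_\alpha^w(t)$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w$ is entire and decays rapidly in horizontal strips. Let $\mathbf A(s)=\sum\alpha(n)n^{-s}$ be one of the three Dirichlet series. Consider
\begin{equation}\label{eq:contour}
 \int_{T/4}^{4T}w\Bigl(\frac{s-1/2}\ii-t\Bigr)\chi(s)^{-1}\mathbf A(s)\dd u,
 \qquad s=\sigma+\ii u,\quad\sigma\ge\sigma_0.
\end{equation}
Under (H1), $\mathbf A$ is holomorphic and polynomially bounded in this region. In case (i) this follows from $\Re\zeta'/\zeta(s)\ge-\frac12\log u-O(1)$, valid for $\sigma>\frac12$.

Move to $\sigma=2$ and integrate term by term. The terms with $n>T^{1+\varepsilon}$ are negligible, as one sees by moving further right. Return the others to $\sigma=\frac12$, where Stirling's formula gives
\[
 \chi(\tfrac12+\ii u)^{-1}=\chi(\tfrac12+\ii t)^{-1}(t/2\pi)^{\ii(u-t)}\bigl(1+O((1+|u-t|^2)/T)\bigr).
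\]
Thus \eqref{eq:contour} equals $X_\alpha^w(t)+O(T^{-1/3})$.

In case (i), the exponential stays bounded as $\sigma\downarrow\frac12$, and $\chi^{-1}\zeta^2=|\zeta|^2$ on the critical line. This proves (i).

In case (iii), $\mathbf A(s)=(-L^{-2})^j\,\partial_h^{2j}\{\zeta(s+\ii h)\zeta(s-\ii h)\}|_{h=0}$. On the critical line, $\chi^{-1}\mathbf A$ agrees up to $O(T^{-1/2})$ with the same derivative of the real function $Z(u+h)Z(u-h)$.

For (ii), put $\mathcal H=\chi^{-1}\zeta^2\,(\log\zeta-\frac12\log\chi)'''$. It satisfies $\mathcal H(1-s)=-\mathcal H(s)$. It is regular at multiple zeros, and at a simple zero its residue is $2\chi(\rho)^{-1}\zeta'(\rho)^2=-2|\zeta'(\rho)|^2$. Integrate $\mathcal H(s)\,w((s-\frac12)/\ii-t)$ around a rectangle with vertical sides $\sigma_0$ and $1-\sigma_0$, whose horizontal sides keep a distance $\gg1/L$ from the zeros. The sum of the residues is $1/\pi$ times the real part of the integral over the right side with respect to $u$. The term $(\log\chi)'''\ll T^{-2}$ is negligible, and $(\log\zeta)'''=-\sum\Lambda(n)(\log n)^2n^{-s}$.
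\end{proof}

\begin{proposition}[The two mean values]\label{prop:means}
Let $\Phi_1,\Phi_2$ be profiles, and let $w_1,w_2$ be as above. Put $X_j=X^{w_j}_{\alpha_{\Phi_j}}$. For $Q\in C_c^\infty(\frac12,3)$, set $c=\frac2\pi\int Q\int w_1w_2$. Then
\begin{align}
 \frac1{TL^3}\int Q(t/T)X_1(t)\overline{X_2(t)}\dd t&\longrightarrow c\,\E[\Phi_1\Phi_2],\label{eq:mean1}\\
 \frac1{TL^3}\int Q(t/T)X_1(t)X_2(t)\dd t&\longrightarrow3c\int_0^1G_{\Phi_1}'G_{\Phi_2}'.\label{eq:mean2}
\end{align}
\end{proposition}

\begin{proof}
In \eqref{eq:mean1}, the diagonal gives the limit by Lemma~\ref{lem:pd} and Plancherel's theorem. The terms with $m-n=h\ne0$ contribute $O(h^{-2}\sum_{n\asymp T}d(n)d(n+h))$. This is $O(h^{-2}TL^3)$ uniformly in $h$, and $O_h(TL^2)$ by Ingham's estimate \cite{Ingham}. Their total is therefore $o(TL^3)$.

For \eqref{eq:mean2}, write $\Phi_1=\Phi_1^E+(\Phi_1-\Phi_1^E)$. The polynomial $h_{\Phi_1}(\frac12+y)$ is even in $y$. By \eqref{eq:alphaE} and Lemma~\ref{lem:local}(iii), the contribution of $\Phi_1^E$ is unchanged, up to $o(TL^3)$, if we conjugate its Dirichlet polynomial. It is then given by \eqref{eq:mean1} and \eqref{eq:proj}.

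For the cuspidal part, the phase of $\chi(\frac12+\ii t)^{-2}(mn)^{-\ii t}$ is
\[
 2t\log\frac t{2\pi e}-t\log mn-\frac\pi2+O(1/t).
\]
It is stationary at $t=2\pi\sqrt{mn}$. Stationary phase turns the integral into
\[
 T^{-1/2}\sum_{m,n}\alpha_{\Phi_1-\Phi_1^E}(m)\,\alpha_{\Phi_2}(n)\,e(-2\sqrt{mn})\,
 W\Bigl(\frac mT,\frac nT\Bigr)+O(T^{1/2}L^2),
\]
with a fixed $W\in C_c^\infty((0,\infty)^2)$. Theorem~\ref{thm:hankel} shows that this is $o(TL^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w_1=w$, and choose $w_2$ real and even with $\widehat w_2=1$ on the support of $\widehat w$. Then $\int w_1w_2=w(0)$, and
\[
 \int Q(t/T)w_1(u-t)w_2(u'-t)\dd t=Q(u/T)w(u-u')+O\bigl(T^{-1}(1+|u-u'|)^{-10}\bigr).
\]
Thus the mean of a product of two local averages is the required double integral, or double sum, with the smooth weight $Q$. The error is $O(T^\varepsilon)$ under (H1). Since $w\ge0$, positivity lets us replace $Q$ by $\mathbf1_{[1,2]}$, and $A^*$ by $A$.

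For (i), put $y=2\xi\log p/L$. The coefficient $\alpha_\xi(p^j)$ is
\[
 \sum_{i\le j}\binom{j+1}{i+1}\frac{y^i}{i!}\le(j+1)(1+y)^j.
\]
Hence $\alpha_\xi(n)\ll_\xi d(n)$ for $n\le T^2$. Since $\alpha_\xi(p)=2(1+\xi\log p/L)$,
\[
 \alpha_\xi(n)\approx d(n)\prod_{p\mid n}\Bigl(1+\xi\frac{\log p}L\Bigr).
\]
Truncate the expansion of the product in powers of $\xi$. The tail is uniformly small, and $\sum_{p\mid n}\log p/L\to1$ when $n\asymp T$ has bounded squarefull part. By \eqref{eq:mvt}, Proposition~\ref{prop:means} therefore applies to $\alpha_\xi$, with the function $\Phi_\xi$ of Example~\ref{ex:profiles}.

The case $\xi=\eta=0$ shows that the total mass is asymptotic to $\frac2\pi w(0)TL^3$. Dividing by it, \eqref{eq:mean1} gives \eqref{eq:opposite} and \eqref{eq:mean2} gives \eqref{eq:same}. Conjugation gives the other two quadrants. The limit is continuous at the origin, so L\'evy's theorem proves (i).

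For (ii), we have $L^{-3}(d*\Lambda\log^2)\approx\frac12\alpha_{s_3}$. By Lemma~\ref{lem:local}(ii), each local sum may be replaced by $\frac{L^3}{4\pi}\Re X_j$, with $\Phi_1=\Phi_2=s_3$. Use
\[
 \Re X_1\Re X_2=\tfrac12\Re\bigl(X_1\overline{X_2}+X_1X_2\bigr).
\]
Proposition~\ref{prop:means} and Example~\ref{ex:profiles} give the constant
\[
 \frac1{16\pi^2}\cdot\frac12\cdot\frac{2w(0)}\pi\Bigl(\frac{17}{1890}+\frac{11}{1260}\Bigr)
 =\frac{67\,w(0)}{60480\,\pi^3}.\qedhere
\]
\end{proof}

\begin{remark}[What is not proved]\label{rem:scope}
The results are conditional on (H2), and the saving in Theorem~\ref{thm:hankel} is only qualitative. They confirm one part of the random matrix picture of \cite{CNN}, not the convergence to the stochastic zeta function conjectured there. They also do not isolate the diagonal $\gamma=\gamma'$ in \eqref{eq:fourth}. That would require \eqref{eq:wall} with $m\asymp T^{1+u}$ and $n\asymp T^{1-u}$ for fixed $u>0$. Our argument needs equal lengths, because Proposition~\ref{prop:key} treats only a bounded number of moduli $c$.

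The cuspidal condition cannot be dropped from Theorem~\ref{thm:hankel}. For $\Phi=1$ and $\beta=d$, formula \eqref{eq:mean2} shows that the sum can have order $T^{3/2}L^3$.
\end{remark}

\appendix
\section{Shifted moments in the two families}\label{app}

We prove Proposition~\ref{prop:moments} by the method of \cite{Sound}. The only addition is that we retain a negative term in the majorant, which absorbs $\Gamma_\Phi$. Put $L_2=\log L$. Characters may be replaced by the primitive characters inducing them.

\emph{The majorant.} Write $\log\cL(s)=\sum b(n)n^{-s}$, at a height allowed in the proposition. For $2\le x\le T$, put
\[
 s_x=\frac12+\frac1{\log x}+\ii t,\qquad
 \mathcal N_x=\frac1{\log^2x}\sum_\rho\frac1{|s_x-\rho|^2},
\]
where $\rho$ runs over the nontrivial zeros of $\cL$. Hadamard's formula gives
\[
 -\Re\frac{\cL'}\cL(s_x)\le O(L)-\mathcal N_x\log x.
\]
The same formula gives $\log|\cL(s_T)|\le\log|\cL(s_x)|+O(L/\log x)$. Integrate the explicit formula of \cite[Lemma~1]{Sound}, written for $\cL$, from $s_x$ to infinity. Its sum over the zeros is at most $e^{-1}\mathcal N_x$ in modulus. We obtain
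\begin{equation}\label{eq:majorant}
 \log|\cL(s_T)|\le\Re\sum_{n\le x}\frac{b(n)}{n^{s_x}}\frac{\log(x/n)}{\log x}
 -(1-e^{-1})\mathcal N_x+O\Bigl(\frac L{\log x}\Bigr).
\end{equation}
For $k\ge2$, we have $L^{-k}(\log\cL)^{(k)}(s_T)\ll1+\mathcal N_T$, and $\mathcal N_T\le\mathcal N_x$ term by term. By Lemma~\ref{lem:factor}, $\Gamma_\Phi(s_T)\ll(1+\mathcal N_x)^C$. This factor is absorbed by the negative term in \eqref{eq:majorant}.

Give the heights the measure $T^{-1}\mathrm dt$. Give the newforms with $|v_g|\le X$ the measure $X^{-1}\sum_g|\rho_g(1)|^2\delta_g$. Both have bounded mass. Let $\mathcal G$ be the logarithm of the integrand in the proposition, with $\omega_f$ removed. For every $2\le x\le T$,
\begin{equation}\label{eq:Gbound}
 \mathcal G-\mu\le\mathcal P_x+\mathcal Q_x+C\Bigl(\frac L{\log x}+\log L_2\Bigr).
\end{equation}
Here $\mathcal P_x$ is the contribution of the primes. The term $\mathcal Q_x$ is the contribution of $\psi_j(p^2)$, or of $\lambda_g(p^2)$, for $L^{10}<p\le\sqrt x$. For characters, $\mu=0$.

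For newforms, $2b(p^2)=\lambda_g(p^2)-1$. Under (H1), for $|\tau|\le2T^{1/2}$,
\[
 \sum_{p\le T}\frac{\cos(\tau\log p)}p=\log m(\tau)+O(\log L_2),
\]
and the same sum twisted by a fixed nonprincipal character is $O(\log L_2)$. The term $-1$ and the factor $1/\zeta(2s)$ therefore give
\[
 \mu=-2\log m(2\tau)-2\log m(2\tau').
\]

\emph{Moments of the prime sums.} For characters put
\[
 \Sigma=\sum_{p\le T}\frac{2\,|\psi_1(p)+\psi_2(p)p^{-\ii\tau}|^2}p.
\]
For newforms put
\[
 \Sigma=\sum_{p\le T}\frac{4\,(\cos(\tau\log p)+\cos(\tau'\log p))^2}p.
\]
In both cases $3L_2\le\Sigma\le17L_2$ for large $T$.

The part of $\mathcal P_x$ with $p\le y$ has $2k$-th moment $O(k!\,(2\Sigma)^k)$, provided $y^k\le T^{1/10}$. For characters this is \cite[Lemma~3]{Sound}. For newforms, expand the $k$-th power by the Hecke relations and apply \eqref{eq:DI}. The squared norm of the coefficients is the $2k$-th moment for independent Sato--Tate variables, which is at most the Gaussian moment. The finitely many ramified primes go into the error in \eqref{eq:Gbound}.

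Put $z=T^{1/L_2^2}$. In the same way, the sum of $\mathcal Q_x$ and the part of $\mathcal P_x$ with $p>z$ has $2k$-th moment $O((Ck\log L_2)^k)$, provided $x^k\le T^{1/10}$.

\emph{Large values.} Taking $x=L$ in \eqref{eq:Gbound} gives $\mathcal G-\mu\ll L/L_2$. For $L_2\le v\ll L/L_2$, choose
\[
 x=T^{C/(\varepsilon v)},\qquad k_1=\lfloor\varepsilon v/(10C)\rfloor.
\]
If $\mathcal G-\mu>v$, then $\mathcal P_x+\mathcal Q_x>(1-2\varepsilon)v$. By the $2k_1$-th moment, the part with $p>z$, together with $\mathcal Q_x$, exceeds $\varepsilon v$ on a set of measure $O(e^{-2v})$.

It remains to bound the measure of the set where the part with $p\le z$ exceeds $v'=(1-3\varepsilon)v$. If $v>L_2^{5/4}$, the $2k_1$-th moment again gives $O(e^{-2v})$. If $v\le L_2^{5/4}$, we may take $k=\lfloor v'^2/(2\Sigma)\rfloor$, which gives $O(L_2\exp(-v'^2/(2\Sigma)))$. Integrating against $e^v\dd v$, the mean of $e^{\mathcal G}$ is
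\[
 \ll L^{O(\varepsilon)}e^{\mu+\Sigma/2}.
\]

For characters, $e^{\Sigma/2}$ is $L^{2+o(1)}m(\tau)^2$ if $\psi_1=\psi_2$, and $L^{2+o(1)}$ otherwise. For newforms,
\[
 e^{\mu+\Sigma/2}=L^{2+o(1)}\,\frac{m(\tau-\tau')^2\,m(\tau+\tau')^2}{m(2\tau)\,m(2\tau')}.
\]
Since $m(|\tau|+|\tau'|)^2\ll m(2\tau)m(2\tau')$, this is $O(L^{2+\varepsilon}m(|\tau|-|\tau'|)^2)$. The proposition follows. \qed

\end{document}
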